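\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,paralist}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}[1]{\mathbb I\{#1\}}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}

\title{Markovian randomized equilibria in zero-sum Dynkin games\\ for general Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the zero-sum Dynkin game with unordered payoffs for an arbitrary right-continuous strong Markov process. For every $\epsilon>0$ we construct a global $\epsilon$-Nash equilibrium in which each player stops at once on one set and at a state-dependent rate elsewhere. The payoffs need only be right-continuous along paths and satisfy the usual growth conditions. Christensen and Lindensj\"o had obtained Markovian $\epsilon$-equilibria for one-dimensional diffusions, under additional regularity and separation assumptions. For diffusions in any dimension our rates can be taken explicit and locally bounded. We also give a necessary and sufficient condition for the existence of an exact Markovian equilibrium. In dimension one it is a local integrability test.
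\end{abstract}

\section{Introduction}
Two players observe a Markov process $X$ on a state space $\I$ and choose possibly randomized stopping times $\tau_1$ and $\tau_2$. Player 1 maximizes and Player 2 minimizes
\[
J(x;\tau_1,\tau_2):=\E_x\Big(e^{-r(\tau_1\wedge\tau_2)}\big(f(X_{\tau_1})\ind{\tau_1<\tau_2}+g(X_{\tau_2})\ind{\tau_2<\tau_1}+h(X_{\tau_1})\ind{\tau_1=\tau_2}\big)\Big),
\]
where $r\ge0$ and nothing is paid if nobody stops. The \emph{upper} and \emph{lower values} are $V^*:=\inf_{\tau_2}\sup_{\tau_1}J$ and $V_*:=\sup_{\tau_1}\inf_{\tau_2}J$, and the game has a \emph{value} if they agree. A pair $(\tau_1^*,\tau_2^*)$ is a \emph{global $\epsilon$-Nash equilibrium} if
\begin{equation}\label{eq:NE}
J(x;\tau_1,\tau_2^*)-\epsilon\le J(x;\tau_1^*,\tau_2^*)\le J(x;\tau_1^*,\tau_2)+\epsilon
\quad\text{for all }\tau_1,\tau_2\text{ and all }x\in\I .
\end{equation}
For $\epsilon=0$ it is a \emph{global Nash equilibrium}.

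When $f\le h\le g$, Ekstr\"om and Peskir \cite{EP} showed that the game has a value for right-continuous strong Markov processes, and an equilibrium in entry times for quasi-left-continuous ones. Without this ordering the players must randomize, and one wants the randomization to depend on the current state only. Christensen and Lindensj\"o \cite[Theorem 9]{CL} constructed such $\epsilon$-equilibria for non-degenerate one-dimensional diffusions. They assume that the payoffs are differences of convex functions, and they impose two conditions which split the state space into locally finitely many intervals. We show that neither the diffusion setting nor these assumptions are needed.

\subsection{Main contributions}
\begin{enumerate}[(i)]
\item For every right-continuous strong Markov process and every $\epsilon>0$, we construct a global Markovian randomized $\epsilon$-Nash equilibrium (Theorem \ref{thm:main}). The payoffs are unordered and only right-continuous along paths. Ordinary stopping rates suffice, so no local times are used. For $r=0$ no condition at infinity is imposed.
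\item In this generality the accumulated stopping rate may have to tend to infinity in finite time. For Hunt processes with continuous payoffs we obtain equilibria with finite additive functionals. For possibly degenerate diffusions in $\mathbb R^d$ we obtain explicit, locally bounded rates (Theorem \ref{thm:finite}).
\item We characterize the games that have an exact global Markovian equilibrium. For general processes the criterion is a supermartingale condition (Proposition \ref{prop:exact}). For one-dimensional diffusions we make it explicit, for randomized and for pure equilibria (Theorem \ref{thm:exact}). In \cite[Theorems 11, 13 and 14]{CL} only sufficient conditions for existence or non-existence are given.
\item Examples \ref{ex:h}--\ref{ex:blow} show that the conclusions can fail without the regularity of $h$, without the condition at infinity when $r>0$, or, in (ii), without quasi-left-continuity.
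\end{enumerate}

\subsection{Comparison with related work}
Laraki and Solan \cite{LS} proved that unordered games with right-continuous payoff processes have a value in randomized stopping times. Their players wait for a suitable moment and then either stop or randomize over a short time interval. This requires a memory of when the randomization began. From \cite{LS} and \cite{CL} we take the idea of choosing between stopping and randomizing according to the size of $h$. From \cite{CL} we also take the associated ordered game. Our treatment of that game uses classical ideas \cite{Neveu,Stettner,LM} and Poisson stopping opportunities \cite{DW}. We include a proof since we need it under our exact hypotheses.

The main new step is Lemma \ref{lem:rate}. It replaces an entry time by a time-homogeneous stopping rate, with an error that is uniform over all starting points and without any compactness. Approximations of stopping times by rates for a fixed law of the process are found in \cite{GS} and, with rates depending on time and state, in \cite{Sokolov}.

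Pure equilibria of unordered non-Markovian games are characterized in \cite{Guo}, and Markovian games in discrete time are studied in \cite{CLN}. Markov-perfect equilibria of wars of attrition for one-dimensional diffusions are obtained in \cite{CS,DGM2}. Symmetric equilibria of winner-takes-all preemption games, also in several dimensions, are constructed in \cite{CO}. To our knowledge, \cite{CL} is the strongest earlier result on Markovian equilibria for the present game.

\subsection{Structure of the paper}
Section \ref{sec:model} sets up the model and the associated game. Section \ref{sec:main} contains the general existence theorem and Section \ref{sec:find} the explicit construction. Section \ref{sec:exact} treats $\epsilon=0$. The general construction and all proofs are in the appendices.

\section{Model, equilibrium definitions and an associated game}\label{sec:model}
The state space $\I$ is a Borel subset of a Polish space. The process $X$ is a Borel right process with infinite lifetime, realized on path space with shifts $\theta_t$. That is, it has right-continuous paths and a Borel transition function, $\PP_x(X_0=x)=1$, and it is strong Markov for the usual augmentation $(\F_t)$ of its natural filtration. Killing is covered by adding a cemetery state with zero payoffs, and time dependence by passing to $(t,X_t)$.

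``Stopping time'' without qualification refers to $(\F_t)$, and ``a.s.'' means $\PP_x$-a.s.\ for every $x$. We write $\tau^D:=\inf\{t\ge0:X_t\in D\}$. The variables $E_1,E_2$ are standard exponential, independent of each other and of $X$.

A \emph{continuous additive functional} (CAF) is an adapted non-decreasing process $A$ with $A_0=0$ which is a.s.\ continuous as a map into $[0,\infty]$, and which satisfies $A_{T+t}=A_T+A_t\circ\theta_T$ a.s.\ for each stopping time $T$. As in \cite[Ch.~IV]{BG}, the value $\infty$ is allowed, but $A$ cannot jump to it. We call $A$ \emph{finite} if $A_t<\infty$ for all $t<\infty$ a.s. We call $A$ a CAF \emph{up to $\tau^D$} if the defining properties are required only on $[0,\tau^D]$.

\begin{definition}[Admissible and Markovian stopping times, cf.\ \cite{CL}]
The admissible stopping times of Player $i$ are $\tau_i=\inf\{t\ge0:\Psi_t\ge E_i\}$, where $\Psi$ is adapted, non-decreasing, right-continuous and $[0,\infty]$-valued. Such a time is \emph{Markovian randomized}, and is denoted by $(A,D)$, if
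\[
\Psi_t=A_t+\infty\,\ind{\tau^D\le t}
\]
for a Borel set $D$ and a CAF $A$ up to $\tau^D$. It is \emph{Markovian pure} if $A=0$.
\end{definition}

In \eqref{eq:NE} and in $V^*,V_*$, the times $\tau_1,\tau_2$ range over all admissible stopping times. An equilibrium is called Markovian randomized (pure) if both $\tau_1^*$ and $\tau_2^*$ are.

\subsection{Assumptions and notation}
For a function $w$ on $\I$ we write
\[
w_t:=e^{-rt}w(X_t),\qquad w_\infty:=0 .
\]
We call $w$ \emph{finely continuous} if it is Borel and $t\mapsto w(X_t)$ is a.s.\ right-continuous. Every continuous function is finely continuous.

\begin{assumption}[Standing assumptions]\label{ass}\quad
\begin{enumerate}[(i)]
\item The functions $f,g,h:\I\to\mathbb R$ are finely continuous.
\item $M(x):=\E_x\big(\sup_t(|f_t|+|g_t|+|h_t|)\big)<\infty$ for each $x$.
\item Either $r=0$, or
\begin{equation}\label{eq:T}
\lim_{t\to\infty}f_t=\lim_{t\to\infty}g_t=0\quad\text{a.s.}
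\end{equation}
\end{enumerate}
\end{assumption}

Replacing $(f,g,h)$ by $(-g,-f,-h)$ exchanges the players. We refer to this as \emph{symmetry}.

\subsection{The associated game}\label{sec:assoc}
The ordered payoffs of \cite[Problem 5]{CL} can be written as
\[
\tf:=f\wedge(g\vee h),\qquad \tg:=g\vee(f\wedge h).
\]
They satisfy $f\wedge g\le\tf\le\tg\le f\vee g$, and symmetry turns $(\tf,\tg)$ into $(-\tg,-\tf)$.

\begin{proposition}[Value of the associated game]\label{prop:assoc}
There is a finely continuous function $V$ with $\tf\le V\le\tg$ and the following property. Let $\eta>0$, $\pi_1:=\tau^{\{V<\tf+\eta\}}$ and $\pi_2:=\tau^{\{V>\tg-\eta\}}$. Then, for all $x$ and all stopping times $\tau$,
\begin{equation}\label{eq:assoc}
\E_x\big(\tf_\tau\ind{\tau<\pi_2}+\tg_{\pi_2}\ind{\pi_2\le\tau}\big)-\eta\le V(x)\le
\E_x\big(\tg_\tau\ind{\tau<\pi_1}+\tf_{\pi_1}\ind{\pi_1\le\tau}\big)+\eta .
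\end{equation}
In particular, $V$ is the value of the game with payoffs $(\tf,\tg,\tf)$.
\end{proposition}

\section{General existence and construction of \texorpdfstring{$\epsilon$}{epsilon}-equilibria}\label{sec:main}
The players will stop without randomization on the sets
\[
D_1:=\{g\le f\wedge h\},\qquad D_2:=\{g\vee h\le f\},
\]
which depend on neither $V$ nor $\epsilon$. On $D_2$, stopping costs Player 2 at most $g\vee h=\tf\le V$, whatever Player 1 does. Outside $D_2$, Player 1 receives only $f=\tf\le V$ by stopping alone. It remains for Player 2 to end the game quickly when $V$ is close to $\tg$, at a time that Player 1 cannot match.

\begin{theorem}[General equilibrium existence]\label{thm:main}
Under Assumption \ref{ass} the game has the value $V$ of Proposition \ref{prop:assoc}. For each $\epsilon>0$ there are Borel functions $\lambda_1,\lambda_2:\I\to[0,\infty)$, vanishing outside $\{V<\tf+\epsilon/4\}$ and $\{V>\tg-\epsilon/4\}$ respectively, such that
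\[
A^{(i)}_t:=\int_0^t\lambda_i(X_s)\,ds,\qquad i=1,2,
\]
are CAFs and the times $\tau_i^*:=(A^{(i)},D_i)$ satisfy
\begin{equation}\label{eq:guar}
J(x;\tau_1,\tau_2^*)-\epsilon/2\le V(x)\le J(x;\tau_1^*,\tau_2)+\epsilon/2
\end{equation}
for all $x$ and all admissible $\tau_1,\tau_2$. In particular, $(\tau_1^*,\tau_2^*)$ is a global Markovian randomized $\epsilon$-Nash equilibrium.
\end{theorem}

The rates are given by Construction \ref{con} in Appendix \ref{app:con}. The next two examples concern the hypotheses. They use the fact that \eqref{eq:NE} implies
\begin{equation}\label{eq:2eps}
\sup_{\tau_1}J(x;\tau_1,\tau_2^*)\le V^*(x)+2\epsilon,\qquad \inf_{\tau_2}J(x;\tau_1^*,\tau_2)\ge V_*(x)-2\epsilon .
\end{equation}

\begin{example}[Borel measurability of $h$ is not enough]\label{ex:h}
Let $X$ be a Wiener process, $r>0$, $f=1$, $g=0$ and $h(x)=2\,\ind{x=0}$. Then $V^*(x)\le0$ for $x\ne0$, by stopping at once, and $V^*(0)\le1$, by never stopping. Suppose $\tau_2^*=(A,D)$ is part of a global $\epsilon$-Nash equilibrium with $\epsilon<1/2$. By Blumenthal's law, $\PP_x(\tau_2^*=0)=\PP_x(\tau^D=0)\in\{0,1\}$. For $x\ne0$, \eqref{eq:2eps} forces the value $1$. So $D$ is dense, and hence $\tau^D=0$ also under $\PP_0$. Player 1 then obtains $2$ at $x=0$, contradicting \eqref{eq:2eps}.
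\end{example}

\begin{example}[Condition \eqref{eq:T} cannot be dropped for $r>0$]\label{ex:T}
Let $\I=[1,\infty)$, $X_t=x+t$, $r=1$, $f(x)=e^x(1-1/x)$ and $g(x)=h(x)=e^x$. Assumption \ref{ass}(i)--(ii) holds, and $V_*(x)=e^x$. If $\tau_1^*$ is part of a global $\epsilon$-Nash equilibrium, then \eqref{eq:2eps} with $\tau_2=\infty$ gives
\[
\frac{\PP_x(\tau_1^*\le1)}{x+1}+\PP_x(\tau_1^*=\infty)\le2\epsilon e^{-x}.
\]
If $\tau_1^*$ is Markovian, then also $\PP_x(\tau_1^*<\infty)\le\sum_{n\ge0}\PP_{x+n}(\tau_1^*\le1)$. So both $\PP_x(\tau_1^*<\infty)$ and $\PP_x(\tau_1^*=\infty)$ tend to $0$ as $x\to\infty$, which is impossible. No global Markovian randomized $\epsilon$-Nash equilibrium exists, for any $\epsilon$.
\end{example}

\section{Explicit equilibria with finite functionals}\label{sec:find}
Call a finely continuous function $\psi$ \emph{decomposable} if there are finite CAFs $C^\pm(\psi)$ such that
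\[
\psi(X_t)-r\int_0^t\psi(X_s)\,ds-C^+_t(\psi)+C^-_t(\psi)
\]
is a local martingale under every $\PP_x$.

\begin{theorem}[Explicit construction]\label{thm:finite}
Assume \eqref{eq:T} and let $\delta>0$. Suppose $\psi^1,\psi^2$ are decomposable, with $\tf-\delta\le\psi^1\le\tf$ and $\tg\le\psi^2\le\tg+\delta$. Define the finite CAFs
\[
A^{(1)}_t:=\frac1\delta\int_0^t\ind{V(X_s)\le\tf(X_s)+\delta}\,dC_s^-(\psi^1),\qquad
A^{(2)}_t:=\frac1\delta\int_0^t\ind{V(X_s)\ge\tg(X_s)-\delta}\,dC_s^+(\psi^2).
\]
Then $(A^{(i)},D_i)$, $i=1,2$, form a global Markovian randomized $6\delta$-Nash equilibrium. If $f,g,h$ are continuous, such $\psi^1,\psi^2$ exist in each of the following cases.
\begin{enumerate}[(i)]
\item $\I\subseteq\mathbb R^d$ is open and $X$ solves $dX_t=\mu(X_t)dt+\sigma(X_t)dW_t$ with locally bounded coefficients. Here one can take $\psi^i\in C^2$. With $\mathbb L$ the generator, the players then use the locally bounded rates
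\[
\lambda_1=\delta^{-1}\big((\mathbb L-r)\psi^1\big)^-\,\ind{V\le\tf+\delta},\qquad
\lambda_2=\delta^{-1}\big((\mathbb L-r)\psi^2\big)^+\,\ind{V\ge\tg-\delta}.
\]
\item $X$ is a Hunt process, i.e., it has left limits in $\I$ and is quasi-left-continuous.
\end{enumerate}
\end{theorem}

Case (i) with $d=1$ already gives the existence statement of \cite[Theorem 9]{CL} without Assumptions 1(i), 1(ii) and 2 of that paper.

\begin{example}[Finite functionals do not suffice in general]\label{ex:blow}
On $\I=(-\infty,0)\cup[1,\infty)$, let $X$ move to the right at unit speed and jump from $0-$ to $1$. Let $r>0$, $f(x)=g(x)=\ind{x\ge1}$ and $h=1$. These payoffs are continuous and bounded, and $V=f$. Suppose $(A,D)$ is the stopping time of Player 2 in a global $\epsilon$-Nash equilibrium with $\epsilon<1/2$. By \eqref{eq:2eps}, $D$ contains no $x<0$. Starting from $x<0$ and stopping at the jump, Player 1 therefore obtains $e^{-r|x|-A_{|x|}}$. If $A$ were finite, additivity and continuity would make this tend to $1$ as $x\uparrow0$, contradicting \eqref{eq:2eps}.
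\end{example}

\section{Existence of exact equilibria}\label{sec:exact}
Call $\tau_2$ \emph{optimal} if $J(x;\tau_1,\tau_2)\le V(x)$ for all $x$ and $\tau_1$, and define optimality of $\tau_1$ symmetrically. Since $V$ is the value, a pair is a global Nash equilibrium if and only if both of its members are optimal. Put
\[
F_1:=\{V\le f\wedge h\},\qquad F_2:=\{g\vee h\le V\},\qquad \rho:=\tau^{F_2}.
\]
For a CAF $A$ up to $\rho$, let
\[
N^A_t:=e^{-A_{t\wedge\rho}}V_{t\wedge\rho}+\int_0^{t\wedge\rho}g_s\,d(1-e^{-A_s}),\qquad 0\le t\le\infty .
\]

\begin{proposition}[General criterion]\label{prop:exact}
Player 2 has an optimal Markovian randomized stopping time if and only if there is a CAF $A$ up to $\rho$ such that $N^A$ is a supermartingale on $[0,\infty]$ under every $\PP_x$. More precisely:
\begin{enumerate}[(i)]
\item If $N^A$ is such a supermartingale, then $(A,F_2)$ is optimal.
\item If $(A,D)$ is optimal, then $\rho\le\tau^D$ a.s.\ and $N^A$ is such a supermartingale.
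\end{enumerate}
The symmetric statement holds for Player 1.
\end{proposition}

Now let $X$ be as in \cite{CL}: it solves $dX_t=\mu(X_t)dt+\sigma(X_t)dW_t$ on an open interval $\I$ with natural boundaries, where $\mu$ and $\sigma>0$ are continuous. The range of $X$ on any $[0,t]$, $t>0$, is a.s.\ a neighborhood of the starting point. Hence finely continuous functions are continuous, and the sets $O_i:=\I\setminus F_i$ are open.

We write DC for ``locally a difference of convex functions''. For such a function $w$ put
\[
\mathbb Kw(dx):=\tfrac12\sigma^2(x)w''(dx)+\mu(x)w'_-(x)\,dx .
\]
For a Radon measure $k$ put $A^k_t:=\int l^y_t\,\sigma^{-2}(y)\,k(dy)$, where $l^y$ is the local time at $y$. If $k$ is Radon only on an open set, we use this formula before the exit time and extend it to that time by continuity.

\begin{theorem}[Necessary and sufficient conditions for one-dimensional diffusions]\label{thm:exact}
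In this setting, assume \eqref{eq:T}. A global Markovian randomized Nash equilibrium exists if and only if both of the following hold:
\begin{enumerate}[(i)]
\item $V$ is DC on $O_1\cup O_2$.
\item With $\nu:=\mathbb KV-rV\,dx$, the measures
\[
k_1:=\frac{\nu^-}{(f-V)^+}\ \text{ on }O_1,\qquad k_2:=\frac{\nu^+}{(V-g)^+}\ \text{ on }O_2
\]
are finite on compact subsets of $O_1$ and $O_2$, respectively. Here $1/0=\infty$ and $0\cdot\infty=0$.
\end{enumerate}
In that case $(A^{k_i},F_i)$, $i=1,2$, is such an equilibrium. A global Markovian pure Nash equilibrium exists if and only if (i) holds and $k_1=k_2=0$.
\end{theorem}

On $\{g<f<h\}\subseteq O_2$ we have $V=f$, and $k_2$ is the intensity found in \cite[Theorem 11]{CL}. Thus no exact Markovian equilibrium exists unless $f$ is DC on this set, although $\epsilon$-equilibria always do.

\begin{example}[A threshold for existence]
Let $X$ be a Wiener process, $r>0$, $p>0$, $f(x)=x^4$, $g(x)=x^4-|x|^p$ and $h(x)=x^4+1$. Then $V=\tf=\tg=f$, $O_1=\emptyset$, $O_2=\mathbb R$ and
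\[
k_2(dx)=(6x^2-rx^4)^+|x|^{-p}\,dx .
\]
A global Markovian randomized Nash equilibrium exists exactly when $p<3$. The criteria in \cite{CL} do not decide this for any $p$, since $f(0)=g(0)<h(0)$.
\end{example}

\appendix

\section{Proofs for Section \ref{sec:assoc}}\label{app:assoc}
We use the following classical result \cite[Ch.~2]{EK}.

\medskip\noindent\textbf{(S)} \emph{Let $Z$ be adapted and right-continuous, with $Z_\infty=\lim_tZ_t$ and $\E\sup_t|Z_t|<\infty$. There is a right-continuous submartingale $S$ of class (D) with $S_T=\operatorname{ess\,inf}_{\tau\ge T}\E(Z_\tau|\F_T)$ for every stopping time $T$. For each $\eta>0$, $S$ is a martingale between $T$ and $\inf\{t\ge T:Z_t-S_t\le\eta\}$.}

\medskip\noindent\textbf{Proof of Proposition \ref{prop:assoc}.}
\emph{Step 1: Player 1 is restricted to Poisson times.} Put
\[
a(x):=\E_x\inf_{0\le t\le\infty}\tg_t,\qquad b(x):=\E_x\sup_{0\le t\le\infty}\tf_t .
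\]
Then $-M\le a\le0\le b\le M$ and $\tf\le b$. The process $M_t$ is dominated by a uniformly integrable martingale, so $w_t$ is of class (D) whenever $|w|\le M$. For Borel $w$ with $a\le w\le b$ and $n\ge1$, let
\[
Z^{n,w}_t:=\int_0^tne^{-ns}(\tf\vee w)_s\,ds+e^{-nt}\tg_t,\qquad \Phi_nw(x):=\inf_\tau\E_xZ^{n,w}_\tau .
\]
The operator $\Phi_n$ is monotone and $\Phi_nw\le\tg$. We have $a_s=\E_x(\inf_{s\le t\le\infty}\tg_t|\F_s)$ and the analogous formula for $b_s$. The first gives $\Phi_na\ge a$. The second, with $\tau=\infty$, gives $\Phi_nb\le b$. Moreover $|\Phi_nw-\Phi_nw'|(x)\le\E_x\int_0^\infty ne^{-ns}|w-w'|_s\,ds$, so $\Phi_n$ is continuous along monotone sequences.

The function $\Phi_nw$ is finely continuous, and the process in (S) for $Z^{n,w}$ is
\begin{equation}\label{eq:snell}
\int_0^tne^{-ns}(\tf\vee w)_s\,ds+e^{-nt}(\Phi_nw)_t .
\end{equation}
To see this, fix a finite stopping time $T$ and restrict $\tau-T$ to the grid $\{j2^{-m}:0\le j\le m2^m\}$. Backward induction and the strong Markov property give \eqref{eq:snell} at time $T$, with a Borel function in place of $\Phi_nw$. By right-continuity and dominated convergence, these functions decrease to $\Phi_nw$ as $m\to\infty$, and the essential infima converge as well. So the optional process \eqref{eq:snell} agrees with $S$ at all finite stopping times. By the section theorem the two are indistinguishable.

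For finely continuous $w$ with $|w|\le M$, define
\[
S^{n,w}_t:=\int_0^tne^{-ns}(\tf\vee w)_s\,ds+e^{-nt}w_t,\qquad H^{n,w}_t:=w_t+n\int_0^t(\tf-w)^+_s\,ds .
\]
Then $dS^{n,w}_t=e^{-nt}dH^{n,w}_t$. So, stopped at any stopping time, one of these is a sub- or supermartingale exactly when the other is.

Suppose $\Phi_nw=w$. Then $S^{n,w}$ is a submartingale, hence so are $H^{n,w}$, $H^{n+1,w}$ and $S^{n+1,w}$. Since $w\le\tg$, it follows that $\Phi_{n+1}w\ge w$. We can therefore define
\[
v^0:=a,\qquad v^n:=\lim_{j\to\infty}\Phi_n^jv^{n-1},\qquad \underline V:=\lim_{n\to\infty}v^n,
\]
where all limits are increasing and $\Phi_nv^n=v^n$. For $n\geq1$, the inequality $\tf\le\tg$ gives $v^n(x)\ge\E_x\int_0^\infty ne^{-ns}\inf_{u\le s}\tf_u\,ds$, and the right side tends to $\tf(x)$. Hence $\tf\le\underline V\le\tg$.

\emph{Step 2: the left inequality in \eqref{eq:assoc} holds for $\underline V$.} Let $\pi^n:=\tau^{\{v^n>\tg-\eta\}}$. Before $\pi^n$ we have $Z^{n,v^n}_t-S^{n,v^n}_t\ge\eta e^{-(n+r)t}$. By (S), $S^{n,v^n}$ stopped at $\pi^n$ is a martingale. So $v^n_{t\wedge\pi^n}$ is a supermartingale of class (D).

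Let $\xi$ be its limit on $\{\pi^n=\infty\}$. For $t\ge s$ we have $v^n_t\ge\E_x(0\wedge\inf_{u\ge s}\tg_u|\F_t)$. Martingale convergence then yields $\xi\ge0\wedge\liminf_t\tg_t$. Under \eqref{eq:T} this says $\xi\ge0$. If $r=0$, then also $\xi\le\liminf_t\tg_t-\eta$, which again forces $\xi\ge0$. Thus $\E_xv^n_T\le v^n(x)$ for every stopping time $T\le\pi^n$, with our convention $v^n_\infty=0$.

The times $\pi^n$ decrease to $\pi:=\tau^{\{\underline V>\tg-\eta\}}$, and $v^n_{\pi^n}\ge\tg_{\pi^n}-\eta$ by right-continuity. Given $\tau$, take $T=\tau$ on $\{\tau<\pi\}$ and $T=\pi^n$ otherwise. Then
\[
v^n(x)\ge\E_x\big(v^n_\tau\ind{\tau<\pi}+\tg_{\pi^n}\ind{\pi\le\tau}\big)-\eta .
\]
Let $n\to\infty$ and use $\underline V\ge\tf$.

\emph{Step 3: comparison.} Symmetry gives finely continuous functions $\bar v^m$, $m\ge1$, between $a$ and $b$ that decrease to a function $\overline V$ satisfying the right inequality in \eqref{eq:assoc}. For $w=\bar v^m$ we know that $w\ge\tf$ and that $w_t-m\int_0^t(w-\tg)^+_s\,ds$ is a supermartingale. So $H^{n,w}_t=w_t$ is a supermartingale up to $T:=\tau^{\{w\ge\tg\}}$, and
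\[
\Phi_nw(x)\le\E_xZ^{n,w}_T\le\E_xS^{n,w}_T\le w(x).
\]
By monotonicity and induction, $v^n\le\bar v^m$ for all $n,m$. Hence $\underline V\le\overline V$.

Conversely, insert each player's entry time as $\tau$ in the other player's inequality. Since $\tf\le\tg$, this gives $\overline V\le\underline V+2\eta$ for every $\eta>0$. So $V:=\underline V=\overline V$ is both an increasing and a decreasing limit of finely continuous functions. It is therefore finely continuous. \qed

\section{Construction of the rates in the general case}\label{app:con}
Let $\varphi$ be finely continuous with $\E_x\sup_t|\varphi_t|<\infty$ for all $x$. Let $G=\{v>0\}$ for a finely continuous $v$, and let $\delta>0$. For Borel $\lambda:\I\to[0,\infty]$ put
\[
A_t:=\int_0^t\lambda(X_s)\,ds,\qquad \kappa(z):=\inf\{t:A_t\ge z\},\qquad m(t):=\sup_{s\le t}|\varphi_s-\varphi_0|\quad(0\le t\le\infty).
\]
The function $m$ is non-decreasing and right-continuous, $m(0)=0$, and $m(\infty)$ is integrable. The process $A$ is left-continuous by monotone convergence, and $A_{0+}\in\{0,\infty\}$. By Fubini's theorem,
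\begin{equation}\label{eq:Y}
Y^\lambda:=\int_0^\infty e^{-z}m(\kappa(z))\,dz=\int_{(0,\infty]}e^{-A_t}\,dm(t).
\end{equation}
The Borel function $u^\lambda(x):=\E_xY^\lambda$ is the expected largest deviation of $\varphi_t$ from $\varphi_0$ before stopping at rate $\lambda$. We raise the rate wherever this is still too large.

\begin{construction}\label{con}
Set $\lambda^0:=0$ and
\[
\lambda^{n+1}:=\lambda^n+\ind{G\cap\{u^{\lambda^n}>\delta\}}.
\]
Let $\lambda^\infty:=\lim_n\lambda^n$ and $\lambda:=\lambda^\infty\,\ind{\lambda^\infty<\infty}$.
\end{construction}

\begin{lemma}\label{lem:rate}
The function $\lambda$ vanishes outside $G$, and $A=\int_0^\cdot\lambda(X_s)ds$ is a CAF. With $\pi:=\tau^G$ and $\kappa:=\kappa(E_2)$,
\[
\E_x\sup_{\pi\le t\le\kappa}|\varphi_t-\varphi_\pi|\le\delta\qquad\text{for all }x\in\I .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a continuity property.} Take any Borel rate with values in $[0,\infty]$, and write $A,Y,u$ for the corresponding objects. We claim that if $\PP_x(A_{0+}=0)=1$, then $\PP_x$-a.s.
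\begin{equation}\label{eq:ess}
u(X_t)\to u(x)\quad\text{as $t\downarrow0$ outside a Lebesgue-null set of times.}
\end{equation}
If $A_t<\infty$, then $t+\kappa(z)\circ\theta_t=\kappa(z+A_t)$ for $z>0$. So $e^{-rt}Y\circ\theta_t$ differs by at most $m(t)$ from $Y':=\int_0^\infty e^{-z}m(\kappa(z+A_t))\,dz$. Also $Y=\int_0^{A_t}e^{-z}m(\kappa(z))\,dz+e^{-A_t}Y'$. Hence
\[
|e^{-rt}Y\circ\theta_t-Y|\le R_t:=m(t)+(1-e^{-A_t})\,m(\infty).
\]
This bound also holds if $A_t=\infty$, because $Y$ and $e^{-rt}Y\circ\theta_t$ both lie in $[0,m(t)+m(\infty)]$. The process $R$ is non-decreasing, and $\E_xR_t\to0$ as $t\downarrow0$. For $t\le t_0$ the Markov property gives
\[
|e^{-rt}u(X_t)-\E_x(Y|\F_t)|\le\E_x(R_{t_0}|\F_t)\quad\PP_x\text{-a.s.}
\]
Take right-continuous versions of the two martingales. By Fubini's theorem the inequality holds a.s.\ for almost every $t\le t_0$. By Blumenthal's law the martingales tend to $u(x)$ and $\E_xR_{t_0}$ as $t\downarrow0$. Letting $t_0\downarrow0$ proves \eqref{eq:ess}.

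From now on $A$ and $u$ belong to $\lambda^\infty$, and $u^n:=u^{\lambda^n}$. By \eqref{eq:Y} and dominated convergence, $u^n\downarrow u$.

\emph{Step 2: $\PP_x(A_{0+}=0)=1$ for every $x$.} Otherwise Blumenthal's law gives $A_{0+}=\infty$ $\PP_x$-a.s., and then $u(x)=0$ by \eqref{eq:Y}. Hence $u^n(x)<\delta$ for some $n$. Since $\lambda^n\le n$, Step 1 applies to $\lambda^n$. So $u^n(X_t)<\delta$ for almost every small $t$. At such states the rate is never raised again, so $\lambda^\infty(X_t)\le n$. This gives $A_{0+}=0$, a contradiction.

\emph{Step 3: $u(x)\le\delta$ whenever $\PP_x(\tau^G=0)=1$.} Suppose $u(x)>\delta$. By Steps 1 and 2, for almost every small $t$ we have $u^n(X_t)\ge u(X_t)>\delta$ for all $n$. So $\lambda^\infty(X_t)=\infty$ for those of these $t$ with $X_t\in G$. Since $v(X)$ is right-continuous and $\tau^G=0$, such times have positive measure in every interval $(0,s)$. Thus $A_{0+}=\infty$, contradicting Step 2.

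\emph{Step 4: conclusion.} By Step 2 and the strong Markov property, $A_{0+}\circ\theta_T=0$ a.s.\ on $\{T<\infty\}$ for each stopping time $T$. The choice $T=\inf\{t:A_t=\infty\}$ shows that $A$ does not jump to $\infty$, so $A$ is a CAF. The choice $T=\inf\{t:\int_0^t\ind{\lambda^\infty(X_s)=\infty}ds>0\}$ shows that $X$ spends no time in $\{\lambda^\infty=\infty\}$. So $\lambda$ and $\lambda^\infty$ generate the same functional.

Finally, on $\{\pi<\infty\}$ we have $A_\pi=0$ and $\pi\circ\theta_\pi=0$. By the strong Markov property, Step 3 applies a.s.\ at the state $X_\pi$. The expectation in the statement equals $\E_x\big(e^{-r\pi}u(X_\pi)\ind{\pi<\infty}\big)\le\delta$.
\end{proof}

\section{Proofs for Section \ref{sec:main}}
\begin{lemma}\label{lem:red}
Let $A$ be a CAF, $\kappa:=\inf\{t:A_t\ge E_2\}$ and $\tau_2^*:=(A,D_2)$. For every admissible $\tau_1$,
\[
J(x;\tau_1,\tau_2^*)\le\sup_\tau\E_x\big(\tf_\tau\ind{\tau<\kappa}+\tg_\kappa\ind{\kappa\le\tau}\big),
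\]
where $\tau$ ranges over stopping times.
\end{lemma}

\begin{proof}
Conditioning on $E_1$, we may assume that $\tau_1$ is a stopping time. Put $T:=\tau^{D_2}$ and $\tau:=\tau_1\wedge T$. Given $X$, the survival function $e^{-A_t}$ of $\kappa$ is continuous and equals $1$ at $t=0$. So $\{\kappa=\tau<\infty\}$ is a null set. There remain four cases.
\begin{itemize}
\item If $\kappa<\tau$, the payoff is $g_\kappa\le\tg_\kappa$.
\item If $\tau<\kappa$ and $\tau_1<T$, the payoff is $f_\tau$. This equals $\tf_\tau$ since $X_\tau\notin D_2$.
\item If $\tau<\kappa$ and $T\le\tau_1$, the payoff is at most $(g\vee h)_\tau$. This equals $\tf_\tau$ since $X_T\in D_2$ by fine continuity.
\item If $\tau=\kappa=\infty$, the payoff is $0=\tg_\infty$.\qedhere
\end{itemize}
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Let $\lambda_2$ be given by Construction \ref{con} with $\varphi=\tg$, $G=\{V>\tg-\epsilon/4\}$ and $\delta=\epsilon/4$. Let $\pi$ and $\kappa$ be as in Lemma \ref{lem:rate}. Since $\kappa\ge\pi$ and $\tf\le\tg$, every stopping time $\tau$ satisfies
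\[
\tf_\tau\ind{\tau<\kappa}+\tg_\kappa\ind{\kappa\le\tau}\le\tf_\tau\ind{\tau<\pi}+\tg_\pi\ind{\pi\le\tau}+\sup_{\pi\le t\le\kappa}|\tg_t-\tg_\pi| .
\]
By \eqref{eq:assoc} and Lemma \ref{lem:rate}, the right side has expectation at most $V(x)+\epsilon/2$. Lemma \ref{lem:red} now gives the first inequality in \eqref{eq:guar}. The second follows by symmetry. Together they imply \eqref{eq:NE} and, as $\epsilon$ is arbitrary, $V^*=V_*=V$. \qed

\section{Proofs for Section \ref{sec:find}}
\noindent\textbf{Proof of Theorem \ref{thm:finite}.}
By symmetry it suffices to treat Player 2. Write $\psi:=\psi^2$, $C^\pm:=C^\pm(\psi)$ and $A:=A^{(2)}$.

\emph{The equilibrium property.} Apply Appendix \ref{app:assoc} to the payoffs $(\tf,\psi,\tf)$, which satisfy Assumption \ref{ass}. The resulting functions $v^n$ increase to the value $V'$ of that game, and $V\le V'\le V+\delta$. Fix $n$ and let $Z:=Z^{n,v^n}$ and $S:=S^{n,v^n}$. Put $U_t:=Z_t-S_t=e^{-nt}(\psi-v^n)_t\ge0$.

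We bound the compensator $K$ of $S$ by an argument in the spirit of \cite{Jacka}. Applying (S) at rational times and with rational $\eta$ shows that $dK$ is carried by $\{U_-=0\}$. The process $Z$ is a local martingale plus a continuous process $B$ with
\[
dB_t=ne^{-nt}(\tf\vee v^n-\psi)_t\,dt+e^{-(n+r)t}(dC_t^+-dC_t^-)\le e^{-nt}dC^+_t .
\]
Since $U=U^+$, the Tanaka--Meyer formula \cite[Ch.~IV.7]{Protter} shows that $\int\ind{U_-=0}\,dU$ is non-decreasing. Hence so is its compensator $\int\ind{U_-=0}\,dB-K$. As $C^+$ is continuous, we get
\[
dK_t\le\ind{U_t=0}\,e^{-nt}dC_t^+ .
\]
If $U_t=0$, then $V+\delta\ge v^n=\psi\ge\tg$ at $X_t$. Therefore $e^{nt}dK_t\le\delta\,dA_t$. Since $dH^{n,v^n}_t=e^{nt}dS_t$, the process $v^n_t-\delta A_t$ is a local supermartingale.

Let $\kappa(z):=\inf\{t:A_t\ge z\}$, and let $\tau$ be a stopping time. For $T=\tau\wedge\kappa(z)\wedge t$, the class (D) property gives $\E_xv^n_T\le v^n(x)+\delta z$. Let $n\to\infty$, and then $t\to\infty$ using \eqref{eq:T}. This yields
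\[
\E_xV_{\tau\wedge\kappa(z)}\le V(x)+\delta+\delta z .
\]
Integrating against $e^{-z}dz$ gives $\E_xV_{\tau\wedge\kappa}\le V(x)+2\delta$ for $\kappa=\kappa(E_2)$. Now $\tf\le V$. Also $\tg_\kappa\le V_\kappa+\delta$ a.s., because $dA$ is carried by the times at which $X\in\{V\ge\tg-\delta\}$. By Lemma \ref{lem:red}, Player 2 concedes at most $V(x)+3\delta$.

\emph{Case (i).} A partition of unity gives $\psi\in C^2$ with $\tg\le\psi\le\tg+\delta$. By It\^o's formula, $\psi$ is decomposable with $dC^\pm_t=((\mathbb L-r)\psi)^\pm(X_t)\,dt$.

\emph{Case (ii).} Let $y(t):=\tg(X_t)$, which is c\`adl\`ag, and put
\[
w(t):=\sup_{u\ge t}\Big(y(u)\wedge\inf_{t\le s\le u}(y(s)+\delta)\Big),\qquad \psi(x):=\E_xw(0).
\]
This is a time-reversed form of the two-sided Skorokhod map of \cite{KLRS}. We have $y\le w\le y+\delta$, so $\tg\le\psi\le\tg+\delta$. Also $w(t)=w(0)\circ\theta_t$.

Suppose $y$ has oscillation at most $\delta$ on $[t,t']$. Splitting the supremum at $t'$ shows that $w(t)$ is the point of the interval
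\[
\big[\sup\nolimits_{[t,t']}y,\ \inf\nolimits_{[t,t']}y+\delta\big]
\]
nearest to $w(t')$. This interval shrinks as $t$ decreases, so $w$ is monotone on $[t,t']$. Moreover $|w(t)-w(t')|$ is at most the oscillation of $y$ on $[t,t']$. So $w$ is c\`adl\`ag and jumps only when $X$ does.

The stopping times $T_0:=0$, $T_{j+1}:=\inf\{t>T_j:|y(t)-y(T_j)|>\delta/2\}$ tend to infinity, and $w$ is monotone on each $[T_j,T_{j+1})$. The variation of $w$ on $[0,T_n\wedge n]$ is thus at most $4n(\sup_{t\le n}|y(t)|+\delta)$, which is integrable.

By the strong Markov property, $\psi(X)$ is the optional projection of $w$. It is therefore c\`adl\`ag, and it differs by a local martingale from the dual predictable projection $Q$ of $w-w(0)$; see \cite[Ch.~VI]{DM}. Since $X$ does not jump at predictable times, $Q$ is continuous.

So the additive process $\psi(X_t)-\psi(X_0)$ is a special semimartingale under every $\PP_x$. By \cite[Theorem 3.18]{CJPS}, the predictable part of such a process has an additive version that is the same for all $x$. The positive and negative variations of $Q_t-r\int_0^t\psi(X_s)ds$ are then finite CAFs, and $\psi$ is decomposable. \qed

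\section{Proofs for Section \ref{sec:exact}}
\noindent\textbf{Proof of Proposition \ref{prop:exact}.}
(i) Outside $F_2$ we have $\tf\le V<g\vee h$, which forces $f=\tf\le V$. On $F_2$ we have $g\vee h\le V$, and $X_\rho\in F_2$ when $\rho<\infty$. Let Player 1 use a stopping time $\tau$, and let $\kappa:=\inf\{t:A_t\ge E_2\}$. As in Lemma \ref{lem:red}, the payoff is a.s.\ at most
\[
V_{\tau\wedge\rho}\ind{\tau\wedge\rho\le\kappa}+g_\kappa\ind{\kappa<\tau\wedge\rho}.
\]
This has expectation $\E_xN^A_\tau\le V(x)$. Conditioning on $E_1$ covers all admissible $\tau_1$.

(ii) If $\PP_y(\tau^D=0)=1$, then from $y$ Player 1 can obtain either $g(y)$ or $h(y)$. By optimality, $y\in F_2$. Since $\tau^D\circ\theta_{\tau^D}=0$, this applies a.s.\ to $y=X_{\tau^D}$ on $\{\tau^D<\infty\}$. Hence $\rho\le\tau^D$.

Fix $t\in[0,\infty]$ and put $T:=t\wedge\rho$. Let Player 1 wait until $T$ and then apply $\tau_1^*$ from Theorem \ref{thm:main} to the shifted path. Given $X$, Player 2 has not stopped strictly before $T$ with probability $e^{-A_T}$. On that event he uses $(A,D)$ on the shifted path, by additivity and the lack of memory of $E_2$. The strong Markov property and \eqref{eq:guar} show that Player 1 obtains at least $\E_xN^A_t-\epsilon/2$. By optimality, and since $\epsilon$ is arbitrary,
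\[
\E_xN^A_t\le V(x)=N^A_0\quad\text{for all $x$ and $t$.}
\]
For $s<t$ we have $N^A_t-N^A_s=\ind{s<\rho}\,e^{-rs-A_s}(N^A_{t-s}-N^A_0)\circ\theta_s$. The Markov property now shows that $N^A$ is a supermartingale. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{thm:exact}.}
By symmetry it suffices to treat Player 2 and $O_2$. If $A=A^k$ with $k$ Radon on $O_2$, then before $\rho$
\begin{equation}\label{eq:dN}
e^{rt+A_t}\,dN^A_t=dV(X_t)-rV(X_t)\,dt-(V-g)(X_t)\,dA^k_t .
\end{equation}
By the It\^o--Tanaka formula, $w(X)-A^{\mathbb Kw}$ is a local martingale as long as $X$ stays in an open set on which $w$ is DC.

\emph{Sufficiency.} Let $V$ be DC on $O_2$, let $k_2$ be Radon on $O_2$, and put $A=A^{k_2}$. Then $\nu^+$ does not charge $\{V\le g\}$, so $(V-g)k_2=\nu^+$. The right side of \eqref{eq:dN} is the differential of a local martingale minus $A^{\nu^-}$. So $N^A$ is a local supermartingale on $[0,\rho)$. It is dominated by the integrable variable $\sup_t|V_t|+\sup_t|g_t|$, and by \eqref{eq:T} it is continuous on $[0,\infty]$. Hence it is a supermartingale on $[0,\infty]$, and Proposition \ref{prop:exact}(i) applies. If $k_2=0$, the resulting stopping time is pure.

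\emph{Necessity.} Let $(A,D)$ be optimal. By Proposition \ref{prop:exact}, $N^A$ is a supermartingale and $(A,F_2)$ is a Markovian randomized stopping time. By \cite[Theorem 1]{DGM}, the conditional survival function of any such time is $e^{-A^k_t}\ind{t<\tau^F}$ for a closed set $F$ and a Radon measure $k$ on $\I\setminus F$. Here $F$ is the set of states at which stopping is immediate, so $F=F_2$. Thus $A=A^k$ before $\rho$, with $k$ Radon on $O_2$. If $A=0$, then $k=0$.

Fix an interval $[c,d]\subset O_2$, and let $s$ be the scale function. Since $\mathbb Kp=\frac12\sigma^2s'\,d(p'_-/s')$, two integrations give a DC function $p$ near $[c,d]$ with
\[
\mathbb Kp=rV\,dx+(V-g)k .
\]
By \eqref{eq:dN}, the process $(V-p)(X)$, stopped on leaving $(c,d)$, is a bounded local supermartingale for every starting point. Optional stopping at exit times of subintervals shows that $V-p$ is a concave function of $s$ on $(c,d)$. As $s\in C^2$, it follows that $V$ is DC there and $\mathbb K(V-p)\le0$.

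Hence $\nu\le(V-g)k$ on $O_2$, so $\nu^+\le(V-g)^+k$ and $k_2\le k$. Therefore $k_2$ is Radon on $O_2$, and it vanishes if $(A,D)$ is pure. \qed

\end{document}
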